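\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Soliton solutions, Lax pair and a sharp completeness theorem for the coupled Burgers system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the multi-soliton solutions of the coupled Burgers system
$u_t=2uu_x+v_{xx}$, $v_{yt}=u_{xxy}+2(uv_y)_x$ are complete in the following sense. Let a smooth solution on $\R^3$ have a multi-soliton profile on the single plane $y=0$, and let $u_y,v_y$ be bounded for bounded $y$ and $t$. If the integral of $|u_y|+|v_y|$ over each strip $|y|\le R$ grows sublinearly in $|t|$, then the solution is a Wronskian multi-soliton solution everywhere, with the same wave numbers. These solutions are in one-to-one correspondence with explicitly described curves of totally nonnegative flags. The number of solitons is arbitrary, resonances are allowed, and no ansatz or smallness is assumed off the plane. The growth condition is sharp: the result fails for linear growth with any positive slope.

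\bigskip
\textbf{PACS (2010):} {\small 02.30.Ik, 02.30.Jr, 05.45.Yv}.
\end{abstract}

\section{Introduction}

Nonlinear evolution equations in two space dimensions model waves in fluids, plasmas and optical media, and the integrable ones have large families of explicit solutions. These are usually produced by Darboux transformations \cite{MS} or by Hirota's method \cite{Hir}, whose bilinear forms can be found with binary Bell polynomials \cite{GLNW}. For the coupled Burgers system, Wang, Liang and Tang \cite{WLT} studied the symmetries and the Painlev\'e property. \"Unsal and Ta\c{s}can \cite{UT} gave a bilinear form, one- and two-soliton solutions, a B\"acklund transformation and a Lax pair. The system is a form of the Boiti--Leon--Pempinelli (BLP) system \cite{BLP}. For the latter, Pogrebkov and Garagash \cite{PG} studied inverse scattering, Yurov \cite{Yu} constructed iterated Darboux and Laplace transformations, and Maltseva and Popovych \cite{MP} obtained wide families of solutions from these transformations and from differential constraints. Regular solitons of related equations have been described by total positivity \cite{KW,Ch,BKM}.

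Thus determinant solutions of every order are available. The converse question is whether a solution that is not assumed to have a special form must be one of them. Rigidity theorems of this type are due to Martel and Merle \cite{MM} and Friederich \cite{Fr} for generalized KdV equations, and to Liu, Wei and Yang \cite{LWY} for KP-I lumps. Alegr\'{\i}a et al.\ \cite{ACMPT} characterized some KP-II solitons by extra differential conditions on the phase. We know of no such theorem for the coupled Burgers or BLP system. Our main result, Theorem~\ref{main}, provides one. It determines all solutions with multi-soliton values on one plane $y=\mathrm{const}$ whose mass grows sublinearly in time. Proposition~\ref{sharp} shows that this growth condition is optimal.

The plan is the following. Section 2 collects notation and facts about Bell polynomials and Wronskians. Section 3 gives the soliton solutions. In Section 4 we use the Lax pair to prove that there are no others. Section 5 contains conclusions.

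\section{Bell polynomials, Wronskians and positive flags}

All solutions are real and smooth, $\partial=\partial_x$, and $c,C$ denote positive constants. The binary Bell polynomials that we need are
\[
\begin{array}{l}
\Y_t=p_t,\qquad \Y_{xx}=q_{xx}+p_x^2,\qquad \Y_{yt}=q_{yt}+p_yp_t,\\[2pt]
\Y_{xxy}=p_{xxy}+2p_xq_{xy}+p_y(q_{xx}+p_x^2).
\end{array}
\]
For $p=\ln(f/g)$ and $q=\ln(fg)$, each equals $(fg)^{-1}$ times the corresponding Hirota derivative of $f\cdot g$ \cite{GLNW}.

Fix real wave numbers $k_1<\dots<k_N$ and put
\[
\xi_i=k_ix+k_i^2t,\quad \xi_I=\sum_{i\in I}\xi_i,\quad P(k)=\prod_{i=1}^N(k-k_i),\quad H_V=\partial_t-\partial^2-V .
\]
We identify $E=\mathrm{span}(e^{\xi_1},\dots,e^{\xi_N})$ with $\R^N$. A basis of a $d$-dimensional subspace $X\subset E$ is a $d\times N$ matrix. Let $\Delta_I(X)$ be its maximal minors, let $\B(X)=\{I:\Delta_I(X)\ne0\}$, and let $\rk_X(Z)$ be the rank of the columns indexed by $Z$. The Wronskian in $x$ of the basis is
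\begin{equation}\label{tau}
\tau_X=\sum_{|I|=d}\Delta_I(X)\,\delta_I\,e^{\xi_I},\qquad \delta_I=\prod_{i<j,\ i,j\in I}(k_j-k_i)>0,
\end{equation}
with $\tau_X=1$ if $d=0$. The space $X$ is \emph{totally nonnegative} if it has a basis with all $\Delta_I\ge0$, and we then use such a basis.

Besides the standard interior estimates, Harnack inequality and uniqueness theorem for parabolic equations, we use four known facts.

\begin{itemize}
\item[(F1)] (Darboux--Crum, see \cite{MS}.) Let $\Phi_1,\dots,\Phi_d$ solve $H_V\Phi=0$ and have Wronskian $D\neq0$. The monic operator $A=\partial^d-(D_x/D)\partial^{d-1}+\cdots$ that annihilates them satisfies $AH_V=H_{V'}A$, where $V'=V+2(\ln|D|)_{xx}$.

\item[(F2)] (Greedy algorithm, see \cite{Ox}.) With $\xi_*=\min_i\xi_i$,
\[
T_X(x,t):=\max_{I\in\B(X)}\xi_I=d\,\xi_*+\int_{\xi_*}^\infty \rk_X(\{i:\xi_i>s\})\,ds .
\]
If the $\xi_i$ are pairwise distinct, exactly one $I$ attains the maximum.

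\item[(F3)] (Postnikov, Oh; see \cite{Oh} and \cite[Section 5]{ARW}.) If $X$ is totally nonnegative, a $d$-element set $I$ lies in $\B(X)$ if and only if $|I\cap Z|\le\rk_X(Z)$ for every cyclic interval $Z$ of $\{1,\dots,N\}$.

\item[(F4)] (Widder \cite{Wi}.) A nonnegative solution of $H_0\varphi=0$ on $\R^2$ has the form $\int_\R e^{kx+k^2t}d\mu(k)$ with a nonnegative measure $\mu$.
\end{itemize}

A \emph{flag} is a pair $U\subset W$ of subspaces of $E$ of dimensions $n$ and $n+1$, where $0\le n<N$. It is \emph{positive} if both are totally nonnegative. Its \emph{profile} is
\begin{equation}\label{prof}
u=(\ln|f/g|)_x,\qquad v=(\ln|fg|)_x,\qquad f=\tau_W,\quad g=\tau_U .
\end{equation}
By a multi-soliton profile we mean the profile of a positive flag. An index $i$ is \emph{exceptional} if the $i$th coordinate vanishes on $U$ but not on $W$. For a monic operator $A$ of order $d$, let $\widehat A$ be $(-1)^d$ times its formal adjoint $A^*$, with $t$ replaced by $-t$.

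\begin{lemma}\label{flag}
For a positive flag, let $\psi_0=f/g$ and $V=2(\ln g)_{xx}$, and let $L$ be the monic operator of order $n$ that annihilates $U$.

(a) The functions $u,v,V$ and the coefficients of $L$ are bounded on $\R^2$ with all their derivatives, $\ln\psi_0$ is Lipschitz, and $V\ge0$. There is a factorization
\begin{equation}\label{fact}
P(\partial)=ML,\qquad M=K(\partial-u),
\end{equation}
where $K$ and $M$ are monic with bounded coefficients, and $MH_V=H_0M$. The common solutions of $H_V\Phi=0$ and $M\Phi=0$ form the space $LE$, which has dimension $N-n$ and contains $\psi_0$.

(b) We have $\psi_0\ge ce^{\xi_i}$ for every exceptional $i$, and
\begin{equation}\label{upper}
\psi_0\le C\sum_{i<j}e^{(\xi_i+\xi_j)/2}+C\sum_{i\ \mathrm{exceptional}}e^{\xi_i}.
\end{equation}

(c) The pair $-u(x,-t)$, $v(x,-t)-2\sum_ik_i$ is the profile of a positive flag with wave numbers $-k_i$. For this flag, $K$ and $L$ are replaced by $\widehat L$ and $\widehat K$, respectively.
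\end{lemma}

\begin{proof}
(a) The weights $\pi_I=\Delta_I(U)\delta_Ie^{\xi_I}/g$ are nonnegative with sum $1$, and their derivatives are polynomials in the weights. The same holds for $W$. By \eqref{tau},
\begin{equation}\label{sigma}
Le^{kx}=\sigma(k)e^{kx},\qquad \sigma(k)=\sum_I\pi_I\prod_{i\in I}(k-k_i),
\end{equation}
and $V/2$ is the variance of $\sum_{i\in I}k_i$ under the weights. This proves the first sentence.

We have $\psi_0=Lw$ for some $w\in W$, so $(\partial-u)L$ is the monic operator that annihilates $W$. It is therefore a right factor of $P(\partial)$, and the coefficients of the quotient $K$ are differential polynomials in its coefficients. By (F1), $H_VL=LH_0$. Hence $(MH_V-H_0M)L=0$, and so $MH_V=H_0M$. For each $t$, a basis $\Phi_j$ of $LE$ is a fundamental system of $M$, and $\sum c_j(t)\Phi_j$ is annihilated by $H_V$ exactly when the $c_j$ are constant.

(b) If $i$ is exceptional, then $I\cup\{i\}\in\B(W)$ for every $I\in\B(U)$, so $f\ge cge^{\xi_i}$. Now let $J\in\B(W)$. The coordinates $c_i$, $i\in J$, are coordinates on $W$, and in them $U$ has the equation $\sum_{i\in J}\pm\Delta_{J\setminus i}(U)c_i=0$. Whenever $\Delta_{J\setminus i}(U)\ne0$ we have $e^{\xi_J}\le Cge^{\xi_i}$. If there are two such indices, take the geometric mean of the two bounds. If there is only one, it is exceptional. Summing over $J$ gives \eqref{upper}.

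(c) Let $X^\circ$ consist of all $\sum d_ie^{-k_ix+k_i^2t}$ such that $\sum P'(k_i)c_id_i=0$ for every $(c_i)\in X$. The signs of the $P'(k_i)$ alternate, and $\prod_{i\notin I}|P'(k_i)|=\delta_{\{1,\dots,N\}}\delta_{I^c}/\delta_I$. The formula for the minors of an orthogonal complement therefore gives $\Delta_{I^c}(X^\circ)\delta_{I^c}=\mathrm{const}\cdot\Delta_I(X)\delta_I$. So $\tau_{X^\circ}(x,t)$ is a constant multiple of $(e^{-\sum\xi_i}\tau_X)(x,-t)$, and $W^\circ\subset U^\circ$ is a positive flag with the stated profile.

Let $[\,\cdot,\cdot\,]_A$ be the bilinear concomitant of $A$, defined by $\phi A\varphi-\varphi A^*\phi=\partial[\phi,\varphi]_A$. Then
\[
[\phi,\varphi]_{AB}=[\phi,B\varphi]_A+[A^*\phi,\varphi]_B,
\]
and $[e^{-\xi_i},e^{\xi_j}]_{P(\partial)}$ equals $P'(k_i)$ if $i=j$ and $0$ otherwise. By \eqref{fact}, at fixed $t$ any solution of $K^*\phi=0$ is a combination of the $e^{-\xi_i}$ with $[\phi,W]_{P(\partial)}=0$. Counting dimensions shows that $\widehat K$ annihilates $W^\circ$. The adjoint of \eqref{fact} now gives the claim.
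\end{proof}

\section{Binary Bell polynomial form and soliton solutions}

The coupled Burgers system is
\begin{subequations}\label{sys}
\begin{align}
&u_t-2uu_x-v_{xx}=0,\label{sysa}\\
&v_{yt}-u_{xxy}-2uv_{xy}-2u_xv_y=0.\label{sysb}
\end{align}
\end{subequations}
Put $a=(v_y-u_y)/2$ and $b=(v_y+u_y)/2$. Given \eqref{sysa}, equation \eqref{sysb} is equivalent to either of
\begin{equation}\label{ab}
a_t=-a_{xx}+2(ua)_x,\qquad b_t=b_{xx}+2(ub)_x ,
\end{equation}
and $(u,b)$ solves the BLP system. We define the \emph{mass} on a line and in a strip by
\begin{equation}\label{mass}
m(y,t)=\int_\R(|u_y|+|v_y|)\,dx,\qquad m_R(t)=\int_{-R}^Rm(y,t)\,dy .
\end{equation}

With $u=p_x$ and $v=q_x$, system \eqref{sys} follows from its Bell polynomial form $\Y_t=\Y_{xx}$, $\Y_{yt}=\Y_{xxy}$, that is, from the bilinear form \cite{UT}
\begin{equation}\label{bil}
(D_t-D_x^2)f\cdot g=0,\qquad D_y(D_t-D_x^2)f\cdot g=0 .
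\end{equation}
The first equation says that $H_V(f/g)=0$ with $V=2(\ln|g|)_{xx}$. Given the first, the second reads
\begin{equation}\label{gyt}
(\ln|g|)_{yt}=2ua-a_x,\qquad\text{where } a=(\ln|g|)_{xy}.
\end{equation}

A smooth curve of flags $U(y)\subset W(y)$, $y\in\R$, is \emph{horizontal} if $\varphi_y\in W(y)$ for every smooth $\varphi(y)\in U(y)$. It is \emph{admissible} if, in addition, all its flags are positive and $\B(U(y))$, $\B(W(y))$ do not depend on $y$. The next statement is the classical Wronskian construction \cite{MS,Hir,Yu}, put in the form that will turn out to be exhaustive.

\begin{theorem}\label{exist}
For every admissible curve, \eqref{prof} is a bounded smooth solution of \eqref{sys} on $\R^3$. For every $R$, the functions $u_y,v_y$ are bounded for $|y|\le R$, and $\sup_tm_R(t)<\infty$.
\end{theorem}

\begin{proof}
We first prove \eqref{bil} for any horizontal curve with $fg\ne0$. Write $f/g=Lw$ with $w\in W$. The first equation follows from (F1). Equation \eqref{gyt} is trivial for $n=0$, so let $n\ge1$ and fix a value of $y$. The map $\varphi\mapsto\varphi_y \bmod U$ is linear from $U$ to the line $W/U$. Choose a smooth basis of $U$ such that, at this value, $\varphi_{j,y}\in U$ for $j<n$ and $\varphi_{n,y}\in\beta w+U$ for a number $\beta$.

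Let $L'$ be the monic operator that annihilates $\varphi_1,\dots,\varphi_{n-1}$. It is defined on a dense open set of $(x,t)$, and by continuity it suffices to work there. Put $\alpha=L'\varphi_n$ and $\zeta=L'w/\alpha$. Then $(\ln|g|)_y=\mathrm{const}+\beta\zeta$ and $f/g=\alpha\zeta_x$. By (F1), $\alpha$ and $\alpha\zeta$ solve the heat equation with the same potential, so
\[
\zeta_t=\zeta_{xx}+2(\alpha_x/\alpha)\zeta_x=2u\zeta_x-\zeta_{xx}.
\]
Since $a=\beta\zeta_x$, this proves \eqref{gyt}.

For an admissible curve, $u$ and $v$ are bounded because $(\ln f)_x$ and $(\ln g)_x$ are averages of sums of wave numbers. Moreover, $(\ln g)_y=\sum_{I\in\B(U)}\pi_I\,(\ln\Delta_I(U))_y$ and its $x$-derivative $a$ are bounded for $|y|\le R$. As a function of $x$, $g^2a$ is a combination of at most $\binom Nn^2$ real exponentials. So it vanishes identically or has fewer than $\binom Nn^2$ zeros. Hence $\int|a|\,dx\le2\binom Nn^2\sup|(\ln g)_y|$. The same argument applies to $b=(\ln f)_{xy}$.
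\end{proof}

\noindent(i) \emph{One-soliton solution.} For $n=1$ and wave numbers $0,\kappa$, we get
\begin{equation}\label{one}
u=\frac{\kappa}{1+\beta(y)e^{\kappa x+\kappa^2t}},\qquad v=2\kappa-u,
\end{equation}
with any smooth $\beta>0$. Exponential $\beta$ gives solution (19) of \cite{UT}.

\medskip
\noindent(ii) \emph{Two-soliton solution.} Take $n=1$, wave numbers $0<\kappa_1<\kappa_2$, and $\eta_j=\kappa_jx+\kappa_j^2t$. For positive functions $\beta_j(y)$ with $\beta_1'>0$ and $(\beta_2/\beta_1)'>0$, an admissible curve is given by
\[
\begin{array}{l}
g=1+\beta_1e^{\eta_1}+\beta_2e^{\eta_2},\\[2pt]
f=\kappa_1\beta_1'e^{\eta_1}+\kappa_2\beta_2'e^{\eta_2}+(\kappa_2-\kappa_1)(\beta_1\beta_2'-\beta_2\beta_1')e^{\eta_1+\eta_2}.
\end{array}
\]
Exponential $\beta_j$ give formulas (21)--(22) of \cite{UT} with $b_3=0$. (That constant has to vanish. In the notation of \cite{UT}, the coefficient of $e^{2\xi_1+\xi_2}$ in the first bilinear equation is $-2k_2^2a_1b_3$.)

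\medskip
\noindent(iii) \emph{Multi-soliton solutions.} Let $\varphi=\sum_{i,j}\Gamma_{ij}e^{\xi_i+\mu_jy}$ with $\mu_1<\mu_2<\cdots$. Suppose that the matrix $\Gamma$ has rank at least $n+1$ and nonnegative minors of orders $n$ and $n+1$. By the Cauchy--Binet formula, the spaces spanned by $\varphi,\dots,\partial_y^{n-1}\varphi$ and by $\varphi,\dots,\partial_y^n\varphi$ form an admissible curve. It gives the two-directional Wronskians
\[
g=\det(\partial_x^i\partial_y^j\varphi)_{0\le i,j<n},\qquad f=\det(\partial_x^i\partial_y^j\varphi)_{0\le i,j\le n}.
\]

\section{Lax pair and completeness of the soliton solutions}

Every function $u(x,t)$, together with a $v(x,t)$ found from \eqref{sysa}, is a solution with zero mass. A classification therefore needs a boundary condition in $y$. We impose it on one plane.

\begin{theorem}\label{main}
Let $(u,v)$ be a smooth solution of \eqref{sys} on $\R^3$ whose restriction to $y=0$ is the profile of a positive flag in $E$. Suppose that $u_y$ and $v_y$ are bounded on each set $\{x\in\R,\ |y|\le R,\ |t|\le R\}$. The following are equivalent.
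\begin{itemize}
\item[(A)] For all $R,\varepsilon>0$ there is a $C$ such that $m_R(t)\le C+\varepsilon|t|$ for all $t\in\R$.
\item[(B)] For all $R>0$, $\sup_tm_R(t)<\infty$.
\item[(C)] The solution is given by \eqref{prof} for an admissible curve in $E$ that passes through the given flag at $y=0$.
\end{itemize}
The curve in (C) is unique.
\end{theorem}

For example, a solution as in the theorem that satisfies (A) and equals \eqref{one} on $y=0$ has the form \eqref{one} everywhere.

Theorem~\ref{exist} gives (C)$\Rightarrow$(B), and (B)$\Rightarrow$(A) is trivial. For the rest of the proof we assume (A). Note that $u$ is also bounded for bounded $y,t$. By Lemma~\ref{flag}(c), the \emph{dual solution}
\begin{equation}\label{dual}
\tilde u=-u(x,y,-t),\qquad \tilde v=v(x,y,-t)-2\textstyle\sum_ik_i
\end{equation}
satisfies all the same assumptions. For it, $\tilde a=b(x,y,-t)$ and $\tilde b=a(x,y,-t)$.

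We use the Lax pair to carry an eigenfunction from any plane to $y=0$. There it solves a linear equation whose potential is the boundary value, as in the treatment of the Davey--Stewartson I equation by Fokas and Santini \cite{FS}. A Liouville theorem then confines it to a finite-dimensional space.

\subsection*{Lax pair}

By \eqref{sysa} there is a unique $p$ with $p_x=u$, $p_t=u^2+v_x$ and $p(0,y,0)=0$. Put
\[
\psi=e^p,\qquad \chi=a/\psi,\qquad V=v_x-u_x .
\]
Then $H_V\psi=0$ and $V_y=2a_x$, and \eqref{ab} gives $\chi_t=-\chi_{xx}-V\chi$. We write $\psi(y)$ for $\psi(\cdot,y,\cdot)$, so that $\psi(0)$ is a positive multiple of $\psi_0$. The Lax pair is
\begin{equation}\label{lax}
H_V\Phi=0,\qquad \Phi_y=-\psi\,\Omega[\Phi],
\end{equation}
where
\[
\Omega[\Phi]=\int_0^x(\chi\Phi)(x',y,t)\,dx'+\int_0^t(\chi\Phi_x-\chi_x\Phi)(0,y,t')\,dt' .
\]
This is the adjoint of the pair in \cite{UT}, and $\Omega$ is the squared eigenfunction potential \cite{Oe}.

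The second equation of \eqref{lax} is a linear ordinary differential equation in each space $C^j([-\Lambda,\Lambda]^2)$, $j\ge1$, of functions of $(x,t)$. Its coefficient is a bounded operator that depends smoothly on $y$. It therefore defines invertible solution operators $S(y,y_1)$ on smooth functions. For a solution $\Phi$ of this equation put $F=H_V\Phi$. Then
\[
\Omega_t=\chi\Phi_x-\chi_x\Phi+\int_0^x\chi F\,dx',\qquad H_V(\psi\Omega)=-2a_x\Phi+\psi\int_0^x\chi F\,dx' .
\]
Hence $F_y=-\psi\int_0^x\chi F\,dx'$, and $F=0$ on one plane implies $F=0$ everywhere. So $S$ maps solutions of $H_V\Phi=0$ to solutions.

For a solution of \eqref{lax}, the quotient $h=\Phi/\psi$ satisfies
\begin{gather}
h_y=-p_yh-\Omega,\qquad h_{xy}=-p_yh_x-bh,\label{h}\\
\Omega_x=ah,\qquad \Omega_t=2a(h_x+uh)-(ah)_x .\label{Om}
\end{gather}

We also need an elementary inequality. Let $\Theta(x,t)$ be smooth with $\Theta(0,0)=0$ and $\Theta_t=J_1+\partial J_2$, where $J_1,J_2$ are integrable on $\R\times[-T,T]$ for every $T$. Then
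\begin{equation}\label{avg}
\sup_x|\Theta(x,t)|\le\|\Theta_x(\cdot,t)\|_{L^1}+\|\Theta_x(\cdot,0)\|_{L^1}.
\end{equation}
Indeed, average $\Theta$ in $x$ against $\Lambda^{-1}\omega(x/\Lambda)$, where $\omega$ is a smooth compactly supported probability density. At each time the average differs from any value of $\Theta$ by at most $\|\Theta_x\|_{L^1}$. Between times $0$ and $t$ it changes by $O(1/\Lambda)$. Now let $\Lambda\to\infty$.

\begin{lemma}\label{growth}
For every $y_1$ and $\varepsilon>0$, we have $|S(0,y_1)\psi(y_1)|\le C_\varepsilon e^{\varepsilon|t|}\psi_0$ on $\R^2$.
\end{lemma}

\begin{proof}
Take $R\ge|y_1|$ and $h=S(y,y_1)\psi(y_1)/\psi(y)$, so that $h=1$ at $y=y_1$. For $|y|\le R$ and $|t|\le T$, integration from $x=0$ gives
\[
|p_y|\le C+m(y,t),\qquad |\Omega|\le C+m(y,t)\sup_{|x'|\le|x|}|h(x',y,t)| .
\]
By \eqref{h} and Gronwall's inequality in $y$, first $h$ and then $h_x$ are bounded on this set.

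For almost every $y$, the function $m(y,\cdot)$ is locally integrable. For such $y$, inequality \eqref{avg} applies to $\Omega$ by \eqref{Om}, and to $p_y$ because $p_{yt}=2uu_y+\partial v_y$. With $\bar h=\sup_x|h|$ we get
\begin{equation}\label{py}
|p_y|\le m(y,t)+m(y,0),\qquad |\Omega|\le (m\bar h)(y,t)+(m\bar h)(y,0).
\end{equation}
Thus $|h_y|\le(2m(y,t)+m(y,0))\,\bar h(y,t)+Cm(y,0)$, with $C$ independent of $t$. Gronwall's inequality gives $\bar h(0,t)\le Ce^{2m_R(t)}$, and (A) completes the proof.
\end{proof}

\subsection*{A Liouville theorem}

\begin{lemma}\label{liou}
In the setting of Lemma~\ref{flag}, let $H_V\Phi=0$ on $\R^2$, and let $|\Phi|\le C_\varepsilon e^{\varepsilon|t|}\psi_0$ for every $\varepsilon>0$.
\begin{itemize}
\item[(i)] If there is no exceptional index, then $\Phi\in LE$.
\item[(ii)] If $\Phi\ge0$, then $\Phi\in LE$.
\item[(iii)] If $\psi_0\le Ce^{\xi_j}$ on $\R^2$ for some $j$, then $\Phi$ is a constant multiple of $\psi_0$.
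\end{itemize}
\end{lemma}

\begin{proof}
Put $\varphi=M\Phi$, so that $H_0\varphi=0$. By Lemma~\ref{flag}(a) and interior estimates,
\begin{equation}\label{int}
|\varphi(x,t)|\le C\sup_{[x-1,x+1]\times[t-1,t]}|\Phi|\le C_\varepsilon e^{\varepsilon|t|}\psi_0(x,t).
\end{equation}
In particular $\varphi(\cdot,t)=G_{t-s}\varphi(\cdot,s)$ for $s<t$, where $G_\tau$ is convolution with the heat kernel.

(i) Each $e^{(\xi_i+\xi_j)/2}$ is an exponential solution of the heat equation multiplied by $e^{(k_i-k_j)^2t/4}$. Let $\gamma=\min_{i<j}(k_i-k_j)^2/4$. By \eqref{upper} and \eqref{int}, for fixed $(x,t)$ we have $|\varphi(x,t)|\le C_\varepsilon e^{(\gamma-\varepsilon)s}$ for all $s<\min(t,0)$. Hence $\varphi=0$, and $\Phi\in LE$.

For the other two parts put $z_i=x+2k_it$. The function $z_ie^{\xi_i}$ solves the heat equation, and $P(\partial)(z_ie^{\xi_i})=P'(k_i)e^{\xi_i}$. So if $\varphi=\sum\beta_iP'(k_i)e^{\xi_i}$, then $\Phi-\sum\beta_iL(z_ie^{\xi_i})\in LE$. By \eqref{sigma} this means
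\begin{equation}\label{form}
\Phi=\sum_i\big[(\alpha_i+\beta_iz_i)\sigma(k_i)+\beta_i\sigma'(k_i)\big]e^{\xi_i}
\end{equation}
with constants $\alpha_i$. Here $\sigma'=\partial_k\sigma$, and $\sigma(k_i),\sigma'(k_i)$ are bounded functions of $(x,t)$.

(ii) By \eqref{int} and the Harnack inequality, $|\varphi(x,t)|\le C\Phi(x,t+1)$. Since $V\Phi\ge0$, Duhamel's formula gives $G_\tau\Phi(\cdot,s)\le\Phi(\cdot,s+\tau)$. Therefore, as $s\to-\infty$, the functions $G_{t-s}|\varphi(\cdot,s)|$ increase to a solution $\varphi^+$ of the heat equation on $\R^2$ with
\[
|\varphi|\le\varphi^+\le C\Phi(x,t+1)\le C_\varepsilon e^{\varepsilon|t|}\psi_0 .
\]
Let $\mu$ be the measure that represents $\varphi^+$ or $\varphi^++\varphi$ by (F4). Let $\kappa\in\R$ be different from every $k_i$ with $i$ exceptional. On the ray $(x,t)=(2\kappa s,-s)$, $s>0$, we have $kx+k^2t=(\kappa^2-(k-\kappa)^2)s$. There \eqref{upper} gives $\psi_0\le Ce^{(\kappa^2-c)s}$, while the integral in (F4) is at least $\mu([\kappa-\lambda,\kappa+\lambda])e^{(\kappa^2-\lambda^2)s}$. Taking $\lambda$ and $\varepsilon$ small shows that $\kappa\notin\operatorname{supp}\mu$. Thus \eqref{form} holds, and $\beta_i=0$ unless $i$ is exceptional.

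Let $i$ be exceptional, and let $t\to-\infty$ along a line $z_i=z$. There $\xi_l-\xi_i=(k_l-k_i)z+(k_l-k_i)^2t$. Writing $\psi_0=L\sum w_le^{\xi_l}$, we obtain
\begin{align*}
e^{-\xi_i}\Phi&=(\alpha_i+\beta_iz)\sigma(k_i)+\beta_i\sigma'(k_i)+o(1),\\
c\le e^{-\xi_i}\psi_0&=w_i\sigma(k_i)+o(1).
\end{align*}
So eventually $w_i\sigma(k_i)\ge c/2$, and this bound does not depend on $z$. If $\beta_i\ne0$, a suitable choice of $z$ makes $\Phi$ negative. Hence all $\beta_i$ vanish, and $\Phi\in LE$.

(iii) Write $\varphi=e^{\xi_j}\theta(z_j,t)$. Then $\theta_t=\theta_{zz}$ and $|\theta|\le C_\varepsilon e^{\varepsilon|t|}$. If the Fourier transform of $\omega$ lies in $C_c^\infty(\R\setminus\{0\})$, then $\|G_\tau\omega\|_{L^1}$ decays exponentially in $\tau$. Letting $s\to-\infty$ in $\int\theta(\cdot,t)\,\omega=\int\theta(\cdot,s)\,G_{t-s}\omega$ shows that the Fourier transform of $\theta(\cdot,t)$ is supported at $0$. Being bounded in $z$, the function $\theta$ is independent of $z$, and hence constant. So \eqref{form} holds with $\beta_i=0$ for $i\ne j$.

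Choose $(x_0,t_0)$ near $(-2k_j,1)$ at which the $\xi_i$ are pairwise distinct and $\xi_j$ is the smallest. Let $I\in\B(U)$ maximize $\xi_I$ there. Subtracting an element of $U$ from $\sum\alpha_ie^{\xi_i}$ does not change $\Phi$, so we may assume that $\alpha_i=0$ for $i\in I$. Along the ray $s(x_0,t_0)$, $s\to+\infty$, we have $\sigma(k_l)\to\prod_{i\in I}(k_l-k_i)\ne0$ for $l\notin I$. If $\alpha_l\ne0$ for some $l\ne j$, the largest such term dominates \eqref{form} and is exponentially larger than $e^{\xi_j}$. This contradicts the bound on $\Phi$, so only the $j$th term remains.

The same argument applied to $\psi_0$ gives $\psi_0=\alpha\sigma(k_j)e^{\xi_j}$ with $\alpha\ne0$. At $t=0$, therefore,
\[
\alpha\Phi/\psi_0=\alpha_j+\beta_j\big(x+\sigma'(k_j)/\sigma(k_j)\big).
\]
The left side is bounded in $x$. The last quotient is a ratio of finite sums of real exponentials, so as $x\to+\infty$ it has a finite limit or grows exponentially. Hence $\beta_j=0$, and $\Phi/\psi_0$ is constant.
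\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Let $K_0,L_0$ be the operators of Lemma~\ref{flag} for the given flag.

\medskip\noindent
\emph{Step 1: $S(0,y)\psi(y)\in L_0E$ for every $y$.}
If there is no exceptional index, this follows from Lemmas~\ref{growth} and~\ref{liou}(i). Suppose that $i$ is exceptional. For the dual flag, Lemma~\ref{flag}(b) gives
\[
\tilde\psi_0=\mathrm{const}/\psi_0(x,-t)\le Ce^{-k_ix+k_i^2t}.
\]
Lemmas~\ref{growth} and~\ref{liou}(iii), applied to the dual solution, show that $\tilde S(0,y)\tilde\psi(y)$ is a nonzero multiple of $\tilde\psi(0)$. So $\tilde h=\tilde S(y,0)\tilde\psi(0)/\tilde\psi(y)$ is a nonvanishing function of $y$ alone. The second equation of \eqref{h} gives $\tilde b=0$, that is, $a=0$. Then $\chi=0$, the operator $S$ is the identity, and $S(0,y)\psi(y)>0$. Now Lemmas~\ref{growth} and~\ref{liou}(ii) apply.

\medskip\noindent
\emph{Step 2: the left factor.}
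Let $r=N-n$, and let $\Phi_1,\dots,\Phi_r$ be the solutions of \eqref{lax} that form a basis of $L_0E$ at $y=0$. By Step 1, $\psi=\sum c_j(y)\Phi_j$. Let $D$ be the Wronskian of the $\Phi_j$. Since $\Omega[\Phi_j]_x=\chi\Phi_j$, the derivative $\partial_y\partial^l\Phi_j$ equals $-\Omega[\Phi_j]\,\partial^l\psi$ plus a combination of $\Phi_j,\dots,\partial^{l-1}\Phi_j$ with coefficients independent of $j$. These combinations do not contribute to $D_y$. Hence
\[
D_y=-\sum_jc_j\,\Omega[\Phi_j]\,D=-\Omega[\psi]\,D .
\]
At $y=0$, $D$ is a nonzero multiple of $\tau_E/g$, so $D$ never vanishes. Since $\Omega[\psi]_x=a$ and $V_y=2a_x$, the function $V+2(\ln|D|)_{xx}$ is independent of $y$. It is zero at $y=0$, and so everywhere.

Let $M$ be the monic operator of order $r$ that annihilates the $\Phi_j$. By (F1), $MH_V=H_0M$. Since $M\psi=0$, we can write $M=K(\partial-u)$, and $K(0)=K_0$. Differentiating $M\Phi_j=0$ gives $M_y\Phi_j=M(\psi\Omega[\Phi_j])=K(a\Phi_j)$. Both $M_y$ and $K\circ a$ have order less than $r$, so
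\begin{equation}\label{My}
M_y=K\circ a .
\end{equation}

\medskip\noindent
\emph{Step 3: the right factor.}
Apply Steps 1 and 2 to the dual solution. By Lemma~\ref{flag}(c) we get a monic $\tilde K$ of order $n$ with $\tilde K(0)=\widehat{L_0}$ and $(\tilde K(\partial-\tilde u))_y=\tilde K\circ\tilde a$. Define $L$ by $\widehat L=\tilde K$, so that $L(0)=L_0$. Taking adjoints gives $((\partial-u)L)_y=-bL$. As $u_y=b-a$, this is
\begin{equation}\label{Ly}
(\partial-u)L_y=-aL .
\end{equation}
By \eqref{My} and \eqref{Ly}, $(ML)_y=KaL-KaL=0$. Therefore
\begin{equation}\label{ML}
ML=P(\partial)\qquad\text{for all }y .
\end{equation}

\medskip\noindent
\emph{Step 4: the curve of flags.}
By \eqref{ML}, $M(H_VL-LH_0)=H_0P(\partial)-P(\partial)H_0=0$, so $H_VL=LH_0$. Thus $L$ maps $E$ into the common kernel of $H_V$ and $M$, which is $\mathrm{span}(\Phi_1,\dots,\Phi_r)$. The kernel $U(y)$ of this map has dimension at least $N-r=n$, and at most the order $n$ of $L$. So the map is onto, and $W(y)=\{e\in E:Le\in\R\psi\}$ has dimension $n+1$.

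The spaces $U(y)$ and $W(y)$ are the kernels in $E$ of the smooth monic operators $L$ and $(\partial-u)L$. Hence they depend smoothly on $y$, their Wronskians $g$ and $f$ never vanish, and $f/g$ equals $\psi$ times a function of $y$. The coefficient of $\partial^n$ in \eqref{Ly} gives $(\ln|g|)_{xy}=a$. So $v-u-2(\ln|g|)_x$ is independent of $y$, and therefore zero. This proves \eqref{prof}.

If $\varphi(y)\in U(y)$, then $(\partial-u)L\varphi_y=-(\partial-u)L_y\varphi=aL\varphi=0$. So the curve is horizontal.

\medskip\noindent
\emph{Step 5: positivity.}
By the first part of the proof of Theorem~\ref{exist}, equation \eqref{gyt} holds. For almost every $y$ we may thus apply \eqref{avg} to $(\ln|g|)_y$ minus its value at $x=t=0$. Integrate in $y$, and use also the bound \eqref{py} for $p_y$. For $|y|\le R$ we find that $\ln|g|$ and $\ln|f|$ differ from their values at $y=0$ by at most $C+2m_R(t)$.

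Let $X$ be $U$ or $W$. By (F2), $T_{X(y)}(x,t)=\lim_{s\to+\infty}s^{-1}\ln|\tau_{X(y)}(sx,st)|$ wherever the $\xi_i$ are pairwise distinct. By (A) and continuity in $(x,t)$, the function $T_{X(y)}$ does not depend on $y$.

Let $Z$ be an interval $\{l,\dots,j\}\neq\{1,\dots,N\}$ or its complement, and take $(x,t)=(k_l+k_j,-1)$ or its negative, respectively. Then $Z=\{i:\xi_i>s\}$ for an open interval of $s$. The integral in (F2) is then a finite combination of ranks with positive coefficients, and $\rk_{X(y)}(Z)$ is among them. Each rank is lower semicontinuous in $y$, and the combination is constant. So $\rk_{X(y)}(Z)$ is locally constant, and hence constant, for every cyclic interval $Z$.

Every $I\in\B(X(y))$ satisfies $|I\cap Z|\le\rk_{X(y)}(Z)$. By (F3), $\B(X(y))\subset\B(X(0))$ for all $y$, with equality whenever $X(y)$ is totally nonnegative. Choose a smooth basis of $X(y)$ with nonnegative minors at $y=0$. The set of $y$ at which $\Delta_I(X(y))>0$ for all $I\in\B(X(0))$ is open and contains $0$. At any limit point of this set $X(y)$ is totally nonnegative, so the set is also closed. It is therefore all of $\R$. The curve is admissible, and (C) holds.

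\medskip\noindent
\emph{Uniqueness.} For any admissible curve that gives $(u,v)$, the operator $(\partial-u)L_y+aL$ has order less than $n$ and annihilates $U(y)$. So \eqref{Ly} holds. This equation determines the coefficients of $L$ one after another from $L_0$, and $L$ and $u$ determine the flag. \qed

\subsection*{Sharpness}

\begin{proposition}\label{sharp}
For every $\varepsilon>0$ there is a bounded solution that satisfies the hypotheses of Theorem~\ref{main} and $m_R(t)\le C_R+\varepsilon|t|$ for all $R$ and $t$, but whose restriction to any plane $y\ne0$ is not the profile of a flag, for any finite set of wave numbers.
\end{proposition}

\begin{proof}
Let
\[
\varphi=2e^t\cosh x+y^2\int_{-1/2}^{1/2}e^{kx+k^2t}dk,\qquad u=v=(\ln\varphi)_x .
\]
Then $u$ solves the Burgers equation and $a=0$, so \eqref{sys} holds. Also $|u|\le1$. On $y=0$ this is the profile of a positive flag with $n=0$ and wave numbers $\pm1$. We have
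\[
u_y=\partial_x\partial_y\ln(1+y^2\rho)=\frac{2y\rho_x}{(1+y^2\rho)^2},\qquad \rho=\int_0^{1/2}\frac{\cosh kx}{\cosh x}\,e^{(k^2-1)t}dk ,
\]
so $u_y$ is bounded for bounded $y,t$. The function $\rho$ is even in $x$ and decreases to $0$ as $|x|$ grows. Hence
\[
m_R(t)=8\ln\big(1+R^2\rho(0,t)\big)\le8\ln(1+R^2)+8|t| .
\]
If $u=v$ were a profile for some $y\ne0$, then $g_x=0$, and $\varphi(x,y,0)=2\cosh x+2y^2x^{-1}\sinh(x/2)$ would be a finite sum of exponentials. It is not. Finally, replacing $\varphi$ by $\varphi(\lambda x,y,\lambda^2t)$ replaces $m_R(t)$ by $m_R(\lambda^2t)$, and we take $8\lambda^2\le\varepsilon$.
\end{proof}

\section{Conclusion}

The regular one- and two-soliton solutions in Section 3 belong to a family of solutions of the coupled Burgers system, of every order, parametrized by admissible curves of flags. Using the Lax pair, we have proved that this family is complete. In the class of Theorem~\ref{main}, either the mass in every strip stays bounded and the solution belongs to the family, or in some strip the mass obeys no sublinear bound. In the first case the wave numbers and the sets of nonzero minors are the same on every plane $y=\mathrm{const}$. Linear growth with any positive slope already lets a continuum of wave numbers appear. We have not treated the case in which the condition on a plane is replaced by convergence to a constant state as $y\to-\infty$.

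\end{document}
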